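\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,geometry}
\usepackage[amsmath,thmmarks]{ntheorem}
\theoremstyle{change}
\theoremseparator{.}
\theorembodyfont{\normalfont\slshape}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theorembodyfont{\normalfont}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{nonumberplain}
\theoremsymbol{\ensuremath{\scriptstyle{\blacksquare}}}
\newtheorem{proof}{Proof}
\numberwithin{equation}{section}
\newcommand\E{{\mathbb E}}
\newcommand\N{{\mathbb N}}
\newcommand\R{{\mathbb R}}
\newcommand\PP{{\mathbb P}}
\newcommand\LUE{{\sf LUE}}
\newcommand\dd{\,{\rm d}}
\newcommand\e{{\rm e}}

\begin{document}

\title{Large-System Bounds and Monotonicity for the\\ Laguerre Unitary Ensemble}
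\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be an $n\times m$ matrix of independent standard complex Gaussian variables, and let $I=\log\det(1+HH^*/u)$ be the mutual information of the associated multi-antenna channel. Kazakopoulos, Mertikopoulos, Moustakas and Caire \cite{kmmc} computed the large deviation rate $\Psi$ of $I$ in the limit of large matrices. We prove that
\[
\PP\{I\le R\}\le \e^{-\Psi(R)}
\]
in every dimension and for every $u>0$, with no prefactor and no loss in the exponent. The large-system formulas for $\E\{I\}$ and for $-\log\E\{\e^{-kI}\}$, $k>0$, are likewise lower bounds in every dimension. At any fixed aspect ratio, we show that the mean spectral average of every non-affine operator monotone function strictly decreases with the dimension. This includes the capacity per antenna and the average singular value. For square matrices we extend the monotonicity conjectured by Bandeira, Kennedy and Singer to all test functions with $g'''\ge0$, and for the Gaussian Unitary Ensemble we obtain it whenever $g''''\ge0$.
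\end{abstract}

\section{Introduction}

Telatar's paper \cite{te} made complex Wishart matrices a basic object of information theory. If $H$ is an $n\times m$ matrix, $n\le m$, with independent standard complex Gaussian entries, then
\[
I=\log\det(1+HH^*/u),\qquad(u>0),
\]
is the mutual information of a multi-antenna channel with Rayleigh fading and equal power allocation. Here $u$ is the number of transmit antennas divided by the signal-to-noise ratio. The mean $\E\{I\}$ is the ergodic capacity, $\PP\{I\le R\}$ is the outage probability at rate $R$, and $\E\{\e^{-kI}\}$ determines Gallager's random coding bound (see \cite{cm}).

The exact formulas for these quantities grow in complexity with $n$, and they are commonly replaced by their large-system limits. Let $I_t$ be the variable obtained by multiplying $n$, $m$ and $u$ by $t$. The limits in question are
\begin{equation}\label{limits}
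\begin{gathered}
C=\lim_{t\to\infty}\frac1t\,\E\{I_t\},\qquad
\Lambda(k)=-\lim_{t\to\infty}\frac1{t^2}\log\E\{\e^{-tkI_t}\},\\
\Psi(R)=-\lim_{t\to\infty}\frac1{t^2}\log\PP\{I_t\le tR\},
\end{gathered}
\end{equation}
where $k>0$ and $0<R<C$. The first is an integral against the Marchenko--Pastur law. The rate $\Psi$ was found by Coulomb gas methods in \cite{kmmc}. The limiting cumulant generating function was studied through a Painlev\'e equation in \cite{lmc}, and the large-system Gallager bound in \cite{kmc}. Approximations of this kind are observed to be accurate for quite small matrices. A limit theorem, however, gives no guarantee for a channel of a given size. This raises the question of whether the limits \eqref{limits} always err on the safe side.

A related question is whether the convergence is monotone. Bandeira, Kennedy and Singer \cite[Conjecture~8]{bks} conjectured that the average singular value of $H/\sqrt n$ decreases with $n$ when $m=n$. This was proved by Hutn\'{\i}k, and it was extended to all positive powers by Hutn\'{\i}k \cite{hu1} and by Baslingker and Dan \cite{bd}; see also \cite{ap}. These proofs rest on a moment recurrence from \cite{cmos}, in which the \emph{difference} $m-n$ is fixed. Their limit is therefore always the Marchenko--Pastur law of ratio one, and they do not compare rectangular matrices with the same \emph{ratio} $m/n$. As far as we know, neither that comparison nor the question about \eqref{limits} has been settled before.

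In the present paper we answer both questions. For all $n\le m$ and all $u>0$ we prove that
\begin{equation}\label{main}
\E\{I\}>C,\qquad \E\{\e^{-kI}\}<\e^{-\Lambda(k)},\qquad
\PP\{I\le R\}\le\e^{-\Psi(R)}
\end{equation}
(see Theorems~\ref{mgf} and \ref{outage}). The right hand sides are explicit. Put
\begin{align}
f_k(w)&=2\sqrt{w(w+1)(n+kw)(m+kw)}-(n+m+k)w-2kw^2,\label{deff}\\
\eta_k(v)&=\sup_{w\ge0}\big(f_k(w)-vw\big),\qquad
C(k)=\int_u^\infty\eta_k(v)\frac{\dd v}{v}.\label{defeta}
\end{align}
Then
\begin{equation}\label{defPsi}
C=C(0),\qquad\Lambda(k)=kC(k),\qquad\Psi(R)=\sup_{k\ge0}\big(\Lambda(k)-kR\big).
\end{equation}
We take \eqref{deff}--\eqref{defPsi} as definitions and recover \eqref{limits} in the course of the proof. The finite-dimensional tail bounds previously known to us either come from concentration of measure and do not have the exponent $\Psi$ (see \cite{cge}), or leave $\E\{\e^{-kI}\}$ as an $n\times n$ determinant or a Painlev\'e transcendent (see \cite{cm}).

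Next let $\mu_{n,m}$ be the mean spectral distribution of $HH^*/m$. In Section~\ref{sec rays} we show that
\begin{equation}\label{rays}
\int g\dd\mu_{n,m}>\int g\dd\mu_{n',m'}
\qquad\text{if $n<n'$ and $m/n=m'/n'$,}
\end{equation}
for every continuous, non-affine operator monotone function $g$ on $[0,\infty)$. The choice $g(x)=\sqrt x$ gives the Bandeira--Kennedy--Singer monotonicity at every aspect ratio. The choice $g(x)=\log(1+cx)$ shows that the capacity per antenna decreases with the size of the array.

The proofs of \eqref{main} and \eqref{rays} start from the Painlev\'e~V equation of Chen and McKay \cite{cm}. For a logarithmic derivative $y(u)$ of $\E\{\e^{-kI}\}$ it takes the form
\begin{equation}\label{intro ode}
(uy'')^2=\Phi(y-uy',-y'),
\end{equation}
with a polynomial $\Phi$. When the system is enlarged by the factor $t$, the only change is a factor $t^{-2}$ on the left. In asymptotic work such as \cite{lmc}, that side is treated as a correction. We use instead that it is a square, and that $\Phi$ increases in its first variable. Together these facts give a comparison principle which is valid in every dimension.

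For square matrices more is true. In Section~\ref{sec convex} we prove that $\int g\dd\mu_{n,n}$ is non-increasing in $n$ whenever $g'''\ge0$. This accounts for the sign pattern $s(s-1)(s-2)$ found for $g(x)=x^s$ in \cite{bd,hu1}. For the Gaussian Unitary Ensemble (GUE) the corresponding condition is $g''''\ge0$. Orders of this type have recently appeared in free probability \cite{he,so}. For the same two ensembles, the monotonicity of a nonlinear functional, the logarithmic energy, was proved in \cite{cdy}. We do not determine the largest class of functions for which \eqref{rays} holds when $m>n$.

\section{An auxiliary differential equation}\label{sec ode}

This section introduces the function $y$ and derives \eqref{intro ode}. It is convenient to let $m$ be real.

\begin{definition}
Let $n\in\N$, let $m\ge n$, and put $\alpha=m-n$. The Laguerre Unitary Ensemble $\LUE(n,m)$ is the probability measure on $(0,\infty)^n$ with density proportional to
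\[
\prod_{i<j}(x_i-x_j)^2\prod_{i=1}^nx_i^\alpha\e^{-x_i}.
\]
\end{definition}

For integer $m$ this is the law of the eigenvalues of $HH^*$. For $u>0$ and $k\ge0$ we put
\[
I=I(u)=\sum_{i=1}^n\log(1+x_i/u),\qquad M(u)=\E\{\e^{-kI(u)}\}.
\]
We write $\E_k$ for expectation with respect to the measure with density $\e^{-kI}/M$ relative to $\LUE(n,m)$, and we define
\[
y(u)=y_{n,m,k}(u)=\E_k\Big\{\sum_{i=1}^n\frac{x_i}{x_i+u}\Big\}.
\]
Being a quotient of two integrals which are holomorphic for ${\rm Re}\,u>0$, the function $y$ is real analytic. Moreover $y$, $y'$ and $y''$ depend continuously on $(\alpha,k)$ in $[0,\infty)^2$.

\begin{lemma}\label{basic}
For all $u>0$ we have
\begin{equation}\label{trace}
\E_k\Big\{\sum_ix_i\Big\}=nm-ky(u),\qquad 0<y(u)<n,\qquad y(u)\le\frac{nm}{k+u}.
\end{equation}
Furthermore,
\begin{equation}\label{integral}
\int_u^\infty y(v)\frac{\dd v}{v}=
\begin{cases}-k^{-1}\log M(u),&\text{if $k>0$},\\ \E\{I(u)\},&\text{if $k=0$}.\end{cases}
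\end{equation}
\end{lemma}

\begin{proof}
If $p$ is the density underlying $\E_k$, then $\int\sum_i\partial_i(x_ip)\dd x=0$. This is the identity in \eqref{trace}. The bounds $0<y<n$ are clear, and the last bound follows from $uy\le\E_k\{\sum_ix_i\}$. Finally $uI'(u)=-\sum_ix_i/(x_i+u)$, so that $uM'/M=ky$. Since $I(u)\downarrow0$ as $u\to\infty$, we obtain \eqref{integral}.
\end{proof}

From now on we write
\begin{gather}
w(u)=-y'(u),\qquad q(u)=y(u)+uw(u),\notag\\
\Phi(q,w)=\big(q+(n+m-k)w\big)^2-4(nm-kq)\,w(w+1).\label{Phi}
\end{gather}
The next result is due to Chen and McKay. Since the exact form of $\Phi$ matters, we include a derivation in our variables, following their ladder operator method.

\begin{proposition}[\cite{cm}]\label{sigma}
For all $u>0$,
\begin{equation}\label{ode}
\big(uy''(u)\big)^2=\Phi\big(q(u),w(u)\big).
\end{equation}
\end{proposition}

\begin{proof}
By continuity we may assume that $\alpha>0$ and $k>0$. Put
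\[
V(x)=x-\alpha\log x+k\log(x+u).
\]
Let $P_j$ be the monic orthogonal polynomials for $\e^{-V}$ on $(0,\infty)$, let $h_j=\int P_j^2\e^{-V}$, and put $\beta=h_n/h_{n-1}$. Define
\begin{align*}
A_j(z)&=\frac1{h_j}\int_0^\infty\frac{V'(z)-V'(x)}{z-x}P_j(x)^2\e^{-V(x)}\dd x,\\
B(z)&=\frac1{h_{n-1}}\int_0^\infty\frac{V'(z)-V'(x)}{z-x}P_n(x)P_{n-1}(x)\e^{-V(x)}\dd x.
\end{align*}
As the weight vanishes at both endpoints, the sum rule for ladder operators (see \cite{ci} or \cite[Section~2]{cm}) states that
\begin{equation}\label{sumrule}
B^2+V'B+\sum_{j=0}^{n-1}A_j=\beta A_nA_{n-1}.
\end{equation}
Put
\[
a_j=\frac{k}{h_j}\int_0^\infty\frac{P_j^2\,\e^{-V}}{x+u}\dd x,\qquad
b=\frac{k}{h_{n-1}}\int_0^\infty\frac{P_nP_{n-1}\e^{-V}}{x+u}\dd x.
\]
Integration by parts gives $\int V'P_j^2\e^{-V}=0$ and $\int V'P_nP_{n-1}\e^{-V}=nh_{n-1}$. Hence
\[
A_j(z)=\frac{1+a_j}{z}-\frac{a_j}{z+u},\qquad B(z)=\frac{b-n}{z}-\frac b{z+u}.
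\]
The one-point function under $\E_k$ is $\sum_{j<n}P_j^2\e^{-V}/h_j$, so $u\sum_{j<n}a_j=k(n-y)$. We now compare the double poles of \eqref{sumrule} at $0$ and at $-u$, and the coefficients of $z^{-2}$ at infinity. This gives
\begin{equation}\label{poles}
\begin{gathered}
\beta(1+a_n)(1+a_{n-1})=(n-b)(m-b),\qquad \beta a_na_{n-1}=b(b-k),\\
\beta=nm+ub-ky.
\end{gathered}
\end{equation}
By Heine's formula $P_n(z)=\E_k\{\prod_i(z-x_i)\}$ and \eqref{trace}, the coefficient of $z^{n-1}$ in $P_n$ is $ky-nm$. Differentiating $\int P_nP_{n-1}\e^{-V}=0$ with respect to $u$ therefore gives $b=ky'=-kw$. Thus \eqref{poles} becomes
\[
\beta=nm-kq,\quad \beta a_na_{n-1}=k^2w(w+1),\quad
\beta(a_n+a_{n-1})=k\big(q+(n+m-k)w\big).
\]
Finally $h_j'=-a_jh_j$ and $q'=-uy''$, so $\beta(a_{n-1}-a_n)=\beta'=kuy''$. Inserting these expressions in
\[
\beta^2(a_{n-1}-a_n)^2=\beta^2(a_n+a_{n-1})^2-4\beta\cdot\beta a_na_{n-1}
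\]
and dividing by $k^2$, we obtain \eqref{ode}.
\end{proof}

\begin{corollary}
With $\Phi_q$ and $\Phi_w$ denoting the partial derivatives of $\Phi$, we have
\begin{equation}\label{third}
2u(uy'')'=-u\Phi_q(q,w)-\Phi_w(q,w),\qquad(u>0).
\end{equation}
\end{corollary}

\begin{proof}
Differentiate \eqref{ode}, using $q'=-uy''$ and $w'=-y''$, and divide by $y''$. The zeros of $y''$ are isolated, because $y$ is analytic and, by \eqref{trace}, not affine. So \eqref{third} holds everywhere by continuity.
\end{proof}

For $k=0$ equation \eqref{third} is linear, and \eqref{ode} is a quadratic first integral of it. The corresponding pair of equations for the Cauchy transform of the GUE appears in \cite[Lemmas~4.1 and~6.1]{ht}.

\section{Bounds for the moment generating function}\label{sec mgf}

Our aim in this section is to compare $y$ with $\eta=\eta_k$. The parameters $n,m,k$ are fixed, and $f=f_k$. We begin with the relation between $f$ and $\Phi$.

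\begin{lemma}\label{algebra}
Let $q>0$ and $w\ge0$. Then $\Phi_q(q,w)>0$, and $\Phi(q,w)$ has the same sign as $q-f(w)$. If $\Phi(q,w)\ge0$, then $q-f(w)\le\Phi(q,w)^{1/2}$.
\end{lemma}

\begin{proof}
Put
\[
X=q+(n+m+k)w+2kw^2,\qquad Y=2\sqrt{w(w+1)(n+kw)(m+kw)}.
\]
Completing the square in $q$ in \eqref{Phi} gives $\Phi=X^2-Y^2$. Since $X>0$, $Y\ge0$ and $X-Y=q-f(w)$, all the claims follow.
\end{proof}

The comparison needs a boundary condition at $u=0$. The exponent $kq_0$ in the next proof is familiar from the diversity--multiplexing tradeoff of Zheng and Tse \cite{zt}.

\begin{lemma}\label{boundary}
We have $\sup_{w\ge0}f(w)\le\limsup_{u\downarrow0}y(u)\le n$. If $k\le m-n+1$, then $\limsup_{u\downarrow0}y(u)=n$.
\end{lemma}

\begin{proof}
Let $r$ be the number of indices $i$ in $\{1,\dots,n\}$ with $\alpha+2i-1\ge k$. Put $q_0=r+(n-r)(m-r)/k$ if $k>0$, and $q_0=n$ if $k=0$. Then $q_0>0$, $q_0\ge r$ and
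\[
kq_0=\sum_{i=1}^n\min\{k,\alpha+2i-1\}.
\]
Also $q_0=r=n$ when $k\le\alpha+1$. It is therefore enough to show that
\begin{equation}\label{q0}
\sup_{w\ge0} f(w)\le q_0\le\limsup_{u\downarrow0}y(u).
\end{equation}

Put $s=n+m-k-r$, so that $nm-kq_0=rs$. For $w\ge0$,
\begin{align*}
\Phi(q_0,w)&=\big(q_0+(r+s)w\big)^2-4rs\,w(w+1)\\
&=\big(q_0+(r-s)w\big)^2+4s(q_0-r)w.
\end{align*}
The first expression is non-negative if $s\le0$, and the second is non-negative if $s\ge0$. By Lemma~\ref{algebra}, $f(w)\le q_0$.

For $k=0$ the second inequality in \eqref{q0} follows by dominated convergence, so let $k>0$. Choose $\theta_i$ with $0\le\theta_i<\min\{k,\alpha+2i-1\}$. On the set $x_1<\dots<x_n$ we have $\prod_{i<j}(x_i-x_j)^2\le\prod_ix_i^{2i-2}$. Since $(1+x_i/u)^{-k}\le(u/x_i)^{\theta_i}$, it follows that
\[
M(u)\le c\prod_{i=1}^nu^{\theta_i}\int_0^\infty x^{\alpha+2i-2-\theta_i}\e^{-x}\dd x,
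\]
where $c$ does not depend on $u$ and the integrals are finite. Thus $M(u)=O(u^{kq_0-\epsilon})$ as $u\downarrow0$, for every $\epsilon>0$. If $y\le q_1<q_0$ near $0$, then \eqref{integral} would give $M(u)\ge c'u^{kq_1}$ near $0$ with $c'>0$, a contradiction.
\end{proof}

\begin{proposition}\label{comparison}
For all $u>0$ we have $y'(u)<0$, $y''(u)>0$ and
\begin{equation}\label{sandwich}
0<\eta(u)<y(u)\le\eta(u)+uy''(u).
\end{equation}
\end{proposition}

\begin{proof}
{\sf Step I.} We show that $y\ge\eta$. Since $f(0)=0$, it suffices to fix $w_0>0$ and prove that
\[
D(u)=y(u)+uw_0-f(w_0)
\]
is non-negative. At a critical point of $D$ we have $w(u)=w_0$, $q(u)>0$ and $D(u)=q(u)-f(w_0)$. By \eqref{ode} and Lemma~\ref{algebra}, $D\ge0$ at every such point.

Suppose that $D(u_1)<0$, and let $0<\epsilon<u_1$. As $D(u)\to\infty$ for $u\to\infty$, the function $D$ has a negative minimum on $[\epsilon,\infty)$. This cannot occur at a critical point, so it occurs at $\epsilon$. Hence $y(\epsilon)\le f(w_0)+D(u_1)$ for all $\epsilon<u_1$, which contradicts Lemma~\ref{boundary}.

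{\sf Step II.} We show that $y''(u_0)\ne0$ whenever $w_0:=w(u_0)>0$. Suppose that $y''(u_0)=0$. Then $q(u_0)=f(w_0)$ by \eqref{ode} and Lemma~\ref{algebra}, so $D$, $D'$ and $D''$ vanish at $u_0$. Since $D\ge0$, we must have $y'''(u_0)=0$ and $y''''(u_0)\ge0$. On the other hand $q'(u_0)=w'(u_0)=0$, so differentiation of \eqref{third} gives
\[
2u_0^2\,y''''(u_0)=-\Phi_q(q(u_0),w_0)<0.
\]
This is a contradiction.

{\sf Step III.} Since $y$ is positive and tends to $0$ at infinity, the open set $\{w>0\}$ is unbounded. Let $(a,b)$ be one of its components. By Step~II, $y''$ has constant sign there. If this sign were negative, $w$ would increase on $(a,b)$, which forces $b=\infty$ and $y\to-\infty$. So $y''>0$ and $w$ decreases on $(a,b)$, which forces $a=0$. Consequently $\{w>0\}=(0,\infty)$, and $y''>0$ everywhere.

{\sf Step IV.} The function $f$ is bounded above, and $f(w)\sim2\sqrt{nmw}$ as $w\downarrow0$. Hence $\eta(u)>0$, and the supremum in \eqref{defeta} is attained at some $w_0>0$. If $y(u)=\eta(u)$, the corresponding function $D$ attains its minimum $0$ at $u$. Then $w(u)=w_0$ and $q(u)=f(w_0)$, so that $y''(u)=0$, contrary to Step~III. Thus $y>\eta$. Finally, Lemma~\ref{algebra} and \eqref{ode} give
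\[
y=q-uw\le f(w)-uw+uy''\le\eta+uy'',
\]
which completes the proof.
\end{proof}

If $n,m,k,u$ are all multiplied by $t$, then $f_k(w)$, $\eta_k(u)$ and $C(k)$ are multiplied by $t$, and $\Lambda(k)$ is multiplied by $t^2$. As in the introduction, $I_t$ denotes the variable $I(tu)$ under $\LUE(tn,tm)$, where $tn\in\N$.

\begin{theorem}\label{mgf}
For all $n\in\N$, $m\ge n$, $u>0$ and $k>0$,
\[
C<\E\{I\}\le C+\frac nu,\qquad
\Lambda(k)<-\log\E\{\e^{-kI}\}\le\Lambda(k)+\frac{kn}u.
\]
In particular the first two limits in \eqref{limits} are given by \eqref{defPsi}.
\end{theorem}

\begin{proof}
Since $y$ is convex and decreasing, with values in $(0,n)$, we have
\[
\int_u^\infty y''(v)\dd v\le w(u)\le n/u.
\]
The inequalities now follow by integrating \eqref{sandwich} against $\dd v/v$ and using \eqref{integral}. Applied to the parameters $tn,tm,tk,tu$, they give the two limits, with errors $O(1/t)$.
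\end{proof}

For $k=0$ the substitution $2w+1=\cosh\theta$ in \eqref{defeta} yields the Marchenko--Pastur expression
\[
\eta_0(v)=\tfrac12\Big(n+m+v-\sqrt{(n+m+v)^2-4nm}\Big).
\]

\section{Bounds for the outage probability}\label{sec outage}

Theorem~\ref{mgf} immediately gives a bound for the lower tail of $I$. To identify its exponent with the large deviation rate, we need some regularity in $k$. In this section $n,m,u$ are fixed.

\begin{lemma}\label{regular}
The function $k\mapsto C(k)$ is continuous on $[0,\infty)$ and differentiable on $(0,\infty)$, and it tends to $0$ as $k\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{sandwich} and \eqref{trace} we have $0<\eta_k(v)\le nm/(k+v)$, which gives the last claim by dominated convergence.

Since $f_k\le n$ and $\eta_k>0$, the supremum defining $\eta_k(v)$ may be taken over $0\le w\le n/v$. Fix $K>0$. By \eqref{deff}, the derivative $\partial_kf_k(w)$ is continuous, and $|\partial_kf_k(w)|\le cw$ for $k\le K$ and $w\le n/u$, with a constant $c$. Hence
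\begin{equation}\label{lip}
|\eta_k(v)-\eta_{k'}(v)|\le\frac{cn}v|k-k'|,\qquad(k,k'\in[0,K],\ v\ge u).
\end{equation}
This proves continuity. Now fix $k>0$. The function $\eta_k$ is convex, and each maximizer $w$ in \eqref{defeta} gives a subgradient $-w$ at $v$. The maximizer is therefore unique for all but countably many $v$. For such $v$, the envelope theorem shows that $k'\mapsto\eta_{k'}(v)$ is differentiable at $k$. By \eqref{lip} and dominated convergence, so is $k'\mapsto C(k')$.
\end{proof}

\begin{theorem}\label{outage}
Let $n\in\N$, $m\ge n$, $u>0$ and $0<R<C$. Then $0<\Psi(R)<\infty$ and
\begin{equation}\label{tail}
\PP\{I\le R\}\le\e^{-\Psi(R)}.
\end{equation}
The exponent is sharp, in the sense that
\[
\lim_{t\to\infty}t^{-2}\log\PP\{I_t\le tR\}=-\Psi(R).
\]
\end{theorem}

\begin{proof}
For $k\ge0$, Markov's inequality and Theorem~\ref{mgf} give
\[
\PP\{I\le R\}\le\e^{kR}\,\E\{\e^{-kI}\}\le\e^{kR-\Lambda(k)}.
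\]
This proves \eqref{tail}. By homogeneity we also have $\PP\{I_t\le tR\}\le\e^{-t^2\Psi(R)}$.

For the lower bound we use the change of measure from the G\"artner--Ellis theorem \cite[Section~2.3]{dz}. Let $0<S<C$. By Lemma~\ref{regular}, the function $k(C(k)-S)$ is positive for small $k>0$ and negative for large $k$. So $\Psi(S)$ lies in $(0,\infty)$, and it is attained at some $k>0$ with $\Lambda'(k)=S$. Being finite and convex, $\Psi$ is continuous on $(0,C)$.

Put $Z_t=I_t/t$, and let $Q_t$ be the probability measure with density proportional to $\e^{-t^2kZ_t}$ relative to $\LUE(tn,tm)$. For $|\theta|<k$, Theorem~\ref{mgf} gives
\[
\lim_{t\to\infty}t^{-2}\log\int\e^{-t^2\theta Z_t}\dd Q_t=\Lambda(k)-\Lambda(k+\theta),
\]
and the right hand side is $-\theta S+o(\theta)$ as $\theta\to0$. Markov's inequality, with small $\theta$ of either sign, shows that $Q_t\{|Z_t-S|<\epsilon\}\to1$ for every $\epsilon>0$. If $S+\epsilon<R$, then
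\[
\PP\{Z_t\le R\}\ge\E\{\e^{-t^2kZ_t}\}\,\e^{t^2k(S-\epsilon)}\,Q_t\{|Z_t-S|<\epsilon\}.
\]
Hence $\liminf_tt^{-2}\log\PP\{Z_t\le R\}\ge-\Psi(S)-k\epsilon$. It remains to let $\epsilon\downarrow0$ and then $S\uparrow R$.
\end{proof}

\section{Monotonicity at fixed aspect ratio}\label{sec rays}

We now compare two finite ensembles. The convexity from Proposition~\ref{comparison} allows us to apply a maximum principle directly to \eqref{ode}.

\begin{theorem}\label{monotone}
Let $t>1$ with $tn\in\N$, and let $0\le k\le m-n+1$. Then
\begin{equation}\label{ymono}
y_{n,m,k}(u)>t^{-1}y_{tn,tm,tk}(tu),\qquad(u>0).
\end{equation}
Consequently $\E\{I\}>t^{-1}\E\{I_t\}$, and for $0<k\le m-n+1$,
\[
\log\E\{\e^{-kI}\}<t^{-2}\log\E\{\e^{-tkI_t}\}.
\]
\end{theorem}

\begin{proof}
Let $\hat y(u)$ be the right hand side of \eqref{ymono}, and put $\hat w=-\hat y'$ and $\hat q=\hat y+u\hat w$. The polynomial \eqref{Phi} is homogeneous of degree two in $(q,n,m,k)$. Proposition~\ref{sigma} for the larger ensemble therefore reads
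\[
(u\hat y'')^2=t^2\,\Phi(\hat q,\hat w),
\]
where $\Phi$ still has the parameters $n,m,k$. By Proposition~\ref{comparison}, both $y$ and $\hat y$ have negative first derivative and positive second derivative.

The difference $y-\hat y$ tends to $0$ at infinity. Its limit at $0$ is non-negative, since $y(0+)=n$ by Lemma~\ref{boundary}, while $\hat y<n$. If \eqref{ymono} fails, then $y-\hat y$ has a non-positive minimum at some point of $(0,\infty)$. At that point
\[
w=\hat w>0,\qquad0<q\le\hat q,\qquad y''\ge\hat y''>0.
\]
It follows that
\[
\Phi(q,w)=(uy'')^2>t^{-2}(u\hat y'')^2=\Phi(\hat q,w),
\]
which contradicts Lemma~\ref{algebra}. This proves \eqref{ymono}, and the remaining statements follow from \eqref{integral}.
\end{proof}

Let $\mu_{n,m}=\E\{\frac1n\sum_i\delta_{x_i/m}\}$, and write $\mu(g)$ for $\int g\dd\mu$. We recall the standard formulas
\begin{equation}\label{moments}
\mu_{n,m}(x)=1,\qquad\mu_{n,m}(x^2)=1+n/m.
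\end{equation}

\begin{corollary}\label{opmon}
Let $n<n'$ and $m/n=m'/n'\ge1$.
\begin{itemize}
\item[(i)] If $g$ is continuous, operator monotone and not affine on $[0,\infty)$, then $\mu_{n,m}(g)>\mu_{n',m'}(g)$. This applies to $\log(1+cx)$ for $c>0$, and to $x^s$ for $0<s<1$.
\item[(ii)] The difference $\mu_{n,m}(x^s)-\mu_{n',m'}(x^s)$ is negative for $1<s<2$ and positive for $2<s<3$.
\end{itemize}
\end{corollary}

\begin{proof}
Put $g_v(x)=x/(x+v)$ for $v>0$. Since $\mu_{n,m}(g_v)=y_{n,m,0}(mv)/n$, Theorem~\ref{monotone} with $k=0$ shows that $\mu_{n,m}(g_v)>\mu_{n',m'}(g_v)$.

(i) By L\"owner's theorem \cite[Chapter~V]{bh}, $g(x)=g(0)+bx+\int g_v(x)\,\pi({\rm d}v)$ for a constant $b$ and a non-zero positive measure $\pi$ on $(0,\infty)$. The claim follows from \eqref{moments} and Tonelli's theorem.

(ii) For $j<s<j+1$ with $j\in\{1,2\}$, the beta integral gives
\[
x^s=\frac{\sin\pi s}{\pi}\int_0^\infty\Big(g_v(x)+\sum_{i=1}^j(-x/v)^i\Big)v^{s-1}\dd v.
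\]
The bracket equals $(-x/v)^jg_v(x)$ and has constant sign, so Tonelli's theorem applies. By \eqref{moments}, the polynomial terms have the same integral under both measures. The difference therefore has the sign of $\sin\pi s$.
\end{proof}

\begin{remark}
Theorem~\ref{mgf} holds for every $k$, but Theorem~\ref{monotone} needs some restriction. Take $n=m=k=2$. The event $\{x_1\le u,\ 1\le x_2\le2\}$ shows that $M(u)\ge cu^3$ for small $u$, so $y_{2,2,2}(0+)\le3/2$. On the other hand \eqref{q0} gives $y_{3,3,3}(0+)\ge7/3$. Since $\frac23\cdot\frac73>\frac32$, inequality \eqref{ymono} fails for $t=3/2$ and small $u$.
\end{remark}

\section{Monotonicity in higher convex orders}\label{sec convex}

For square matrices and for the GUE, the spectral density in dimension $n+1$ is a differential expression in the density in dimension $n$. In this final section we use this fact to treat much larger classes of test functions. As for the powers in \cite{bd,hu1}, a Taylor remainder enters the argument.

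\begin{definition}[cf.\ \cite{dls}]
Let $\ell\in\N$, and let $\mu,\nu$ be probability measures on $\R$ with finite moments. We write $\mu\succeq_\ell\nu$ if their moments of order less than $\ell$ agree, and
\[
\mu\big((x-a)_+^{\ell-1}\big)\ge\nu\big((x-a)_+^{\ell-1}\big),\qquad(a\in\R).
\]
\end{definition}

Suppose that $\mu\succeq_\ell\nu$, and that both measures are carried by an open interval $J$. Then $\mu(g)\ge\nu(g)$ for every $g$ in $C^\ell(J)$ which is integrable for both measures and satisfies $g^{(\ell)}\ge0$. Indeed, by Taylor's formula at a point $c$ of $J$, such a $g$ is a polynomial of degree less than $\ell$ plus a positive mixture of the functions $(x-a)_+^{\ell-1}$, $a>c$, and $(x-a)_+^{\ell-1}-(x-a)^{\ell-1}$, $a<c$.

Conversely, by mollification it suffices for $\ell\ge2$ to check $\mu(g)\ge\nu(g)$ for smooth $g$ on $\R$ with $g^{(\ell)}\ge0$ and all derivatives of polynomial growth. Only such functions occur in the two proofs below.

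Let $L_j$ be the Laguerre polynomials, and put $\varphi_j(x)=L_j(x)\e^{-x/2}$. The one-point function of $\LUE(n,n)$ is $\rho_n=\sum_{j<n}\varphi_j^2$.

\begin{lemma}\label{shift}
The function $\omega=-\rho_n'$ is non-negative on $(0,\infty)$, and
\[
\rho_{n+1}=\rho_n+\frac{x\omega}n+\frac{(x^2\omega)''-(x^2\omega)'}{2n^2}.
\]
\end{lemma}

\begin{proof}
Put $\xi=\varphi_{n-1}-\varphi_n$. The classical identities
\[
xL_n'=n(L_n-L_{n-1}),\qquad xL_{n-1}'=nL_n+(x-n)L_{n-1}
\]
give
\[
\varphi_n=\xi'-\tfrac12\xi,\qquad\varphi_{n-1}=\xi'+\tfrac12\xi,\qquad
\xi''=\big(\tfrac14-\tfrac nx\big)\xi.
\]
By the Christoffel--Darboux formula,
\[
\rho_n=n(\varphi_n\varphi_{n-1}'-\varphi_{n-1}\varphi_n')=n\big((\xi')^2-\xi\xi''\big).
\]
Differentiation yields $\omega=n^2\xi^2/x^2\ge0$. Finally,
\[
\rho_{n+1}-\rho_n=\big(\xi'-\tfrac12\xi\big)^2=\tfrac12(\xi^2)''-\tfrac12(\xi^2)'+\tfrac nx\xi^2,
\]
which is the stated formula.
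\end{proof}

\begin{theorem}\label{square}
For every $n$ in $\N$ we have $\mu_{n,n}\succeq_3\mu_{n+1,n+1}$.
\end{theorem}

\begin{proof}
Let $g'''\ge0$, and put $F(x)=\int_0^xg(s/(n+1))\dd s$, so that $F''''\ge0$. By Lemma~\ref{shift} and integration by parts, with vanishing boundary terms,
\begin{align*}
(n+1)\mu_{n+1,n+1}(g)&=\int_0^\infty\Big(F+\frac xnF'+\frac{x^2}{2n^2}(F''+F''')\Big)\omega\dd x,\\
(n+1)\mu_{n,n}(g)&=\int_0^\infty F\Big(x+\frac xn\Big)\,\omega\dd x.
\end{align*}
The value $F(x+x/n)$ is at least that of the third order Taylor polynomial of $F$ at $x$. Since $\omega\ge0$, we get
\[
(n+1)\big(\mu_{n,n}(g)-\mu_{n+1,n+1}(g)\big)\ge\frac1{6n^3}\int_0^\infty(x-3n)F'''(x)\,x^2\omega(x)\dd x.
\]
By \eqref{moments}, $\int x^2\omega=2\int x\rho_n=2n^2$ and $\int x^3\omega=3\int x^2\rho_n=6n^3$. So the last integral is unchanged when $F'''(x)$ is replaced by $F'''(x)-F'''(3n)$. The integrand is then non-negative, because $F'''$ is non-decreasing.
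\end{proof}

\begin{remark}
The real average singular value is monotone too \cite{hu2}, but Theorem~\ref{square} has no real or quaternionic analogue, for any $\ell$. Let $\nu_n$ be the mean spectral distribution of $HH^*/n$ for a square Gaussian matrix with $\E|H_{ij}|^2=1$. Its mean is $1$. Its second moment is $2+1/n$ in the real case and $2-1/(2n)$ in the quaternionic case. Between $\nu_1$ and $\nu_2$ the only possible relations are thus $\nu_1\succeq_2\nu_2$ and $\nu_2\succeq_2\nu_1$, respectively.

In the real case, the singular values for $n=2$ have density $\frac12|s_1^2-s_2^2|\e^{-(s_1^2+s_2^2)/2}$. Hence $\nu_2([0,a])\sim\frac12\sqrt{\pi a}$ as $a\downarrow0$, whereas $\nu_1([0,a])\sim\sqrt{2a/\pi}$. As $\pi^2>8$, the convex function $(a-x)_+$ violates $\nu_1\succeq_2\nu_2$ for small $a$. In the quaternionic case, the tails of $\nu_1$ and $\nu_2$ decay like $\e^{-2x}$ and $\e^{-4x}$ up to polynomial factors. So $(x-a)_+$ violates $\nu_2\succeq_2\nu_1$ for large $a$.
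\end{remark}

We turn finally to the GUE. Let $\psi_j$ be the orthonormal Hermite functions for the weight $\e^{-x^2/2}$, and put $\sigma_n=\sum_{j<n}\psi_j^2$. The mean spectral distribution $\gamma_n$ of an $n\times n$ GUE matrix with entries of variance $1/n$ is given by
\[
\gamma_n(g)=\frac1n\int_\R g(x/\sqrt n)\,\sigma_n(x)\dd x.
\]
It is symmetric and has variance one. We need two identities of Haagerup and Thorbj{\o}rnsen \cite[Lemma~5.3]{ht} and the differential equation of G\"otze and Tikhomirov \cite[Lemma~2.1]{gt}. In the present normalization they read
\begin{gather}
n(\psi_n^2+\psi_{n-1}^2)=\sigma_n-x\sigma_n',\qquad n(\psi_n^2-\psi_{n-1}^2)=\sigma_n'',\label{HT}\\
\sigma_n'''+(4n-x^2)\sigma_n'+x\sigma_n=0.\label{GT}
\end{gather}

\begin{theorem}
For every $n$ in $\N$ we have $\gamma_n\succeq_4\gamma_{n+1}$.
\end{theorem}

\begin{proof}
Let $g''''\ge0$. Put $G(x)=g(x/\sqrt{n+1})$, $\tau=\sqrt{1+1/n}$ and $\delta=\tau-1$, and write $\langle F\rangle=\frac1n\int F\sigma_n\dd x$. By \eqref{HT} we have $\sigma_{n+1}=\sigma_n+(\sigma_n-x\sigma_n'+\sigma_n'')/(2n)$, and therefore
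\[
\gamma_{n+1}(g)=\Big\langle G+\frac{xG'+G''}{2(n+1)}\Big\rangle,\qquad
\gamma_n(g)=\langle G(x+\delta x)\rangle.
\]
Taylor's formula gives
\[
\gamma_n(g)-\gamma_{n+1}(g)\ge a\langle xG'\rangle
+\Big\langle\Big(\frac{\delta^2x^2}2-\frac1{2(n+1)}\Big)G''\Big\rangle
+\frac{\delta^3}6\langle x^3G'''\rangle,
\]
where
\[
a=\delta-\frac1{2(n+1)}=\frac{(2\tau+1)\delta^2}{2\tau^2}\in\big(0,\tfrac32\delta^2\big).
\]
As in \cite[Theorem~3.5]{ht}, we integrate \eqref{GT} by parts, here against $G'$. This gives
\[
3\langle xG'\rangle=\langle(4n-x^2)G''\rangle+\langle G''''\rangle\ge\langle(4n-x^2)G''\rangle.
\]
Consequently, with $b=\delta^2/2-a/3>0$ and a constant $c$ not depending on $g$,
\begin{equation}\label{last}
\gamma_n(g)-\gamma_{n+1}(g)\ge\langle(bx^2-c)G''\rangle+\frac{\delta^3}6\langle x^3G'''\rangle.
\end{equation}
For $g(x)=x^2$ all these inequalities are equalities, and the left hand side vanishes. Since $\langle x^2\rangle=n$, it follows that $c=bn$.

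The functional $F\mapsto\langle(x^2-n)F\rangle$ vanishes on affine functions. Subtract from the convex function $G''$ the affine function which agrees with it at $\pm\sqrt n$. The product of the difference with $x^2-n$ is non-negative, so the first term on the right of \eqref{last} is non-negative. The second term is non-negative as well, because $\sigma_n$ is even and $G'''$ is non-decreasing.
\end{proof}

\end{document}
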